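\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\del}{\setminus}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title[Flats in dense binary matroids]{Sharp Thresholds for Flats in Dense $\PG(n-1,2)$-Free Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $n>w\geq 2$, we prove that every simple rank-$r$ $\PG(n-1,2)$-free binary matroid with more than $\bigl(1-\frac{4-2^{2-w}}{2^n}\bigr)2^r$ elements has a $\PG(w-1,2)$-free flat of corank $n-w$. This density is best possible for every $n$ and $w$, and we determine all extremal matroids. The bound for $w=2$ is due to Campbell.
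\end{abstract}

\maketitle

\section{Introduction}

A matroid is {\em $N$-free} when none of its restrictions is isomorphic to $N$. Copies of $\PG(1,2)$ and $\PG(2,2)$ are called {\em triangles} and {\em fanos}. A $\PG(w-1,2)$-free flat of corank $n-w$ certifies that a binary matroid is $\PG(n-1,2)$-free. Campbell~\cite{campbell} proved that above density $1-\frac{3}{2^n}$ there is always such a certificate with $w=2$. We find the exact threshold for every $w\geq2$, together with the matroids that attain it.

The extremal matroids come from the following construction. For integers $k\geq w\geq 2$, take a binary vector space $S\oplus X\oplus Y$ with $\dim S=k-w$ and $\dim X=\dim Y=w$. Take a nonzero $e\in X$ and a nonlinear function $g\colon Y\to\GF(2)$ with $g(0)=0$. We call
$$S+\bigl((X\del\{e\})\cup\{y+g(y)e:y\in Y\}\bigr)$$
a {\em $(k,w)$-join}. It has $(2-2^{1-w})2^k$ elements, one of which is $0$.

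\begin{theorem}\label{main}
For integers $r\geq n>w\geq 2$, if $M$ is a simple rank-$r$ $\PG(n-1,2)$-free binary matroid with
$$|M|\geq\left(1-\frac{4-2^{2-w}}{2^n}\right)2^r,$$
then one of the following holds:
\begin{enumerate}[(i)]
\item $M$ has a $\PG(w-1,2)$-free corank-$(n-w)$ flat $K$, with $|K|\geq(1-2^{1-w})^2\,2^{r(K)}$;
\item equality holds, and $M$ is represented by the complement in $\GF(2)^r$ of an $(r-n+1,w)$-join.
\end{enumerate}
Furthermore, the complements in (ii) exist whenever $r\geq n+w-1$. Each is a rank-$r$ $\PG(n-1,2)$-free matroid with no $\PG(w-1,2)$-free corank-$(n-w)$ flat.
\end{theorem}

The thresholds for $w=2,3,4,\dots$ are thus $1-\frac{3}{2^n}$, $1-\frac{7/2}{2^n}$, $1-\frac{15/4}{2^n}$, and so on. For $w=2$ we recover Campbell's theorem and settle its case of equality; his tight example $M(K_5)$ is the complement of the $(2,2)$-join. Outcome (i) reduces the description of the $\PG(n-1,2)$-free matroids in question, for all $n$, to that of $\PG(w-1,2)$-free matroids. Letting $w$ grow shows exactly how far such a reduction can go.

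\begin{corollary}
For each $\epsilon>0$ there is an integer $w\geq2$ such that, for all $r\geq n>w$, every simple rank-$r$ $\PG(n-1,2)$-free binary matroid with more than $\left(1-\frac{4-\epsilon}{2^n}\right)2^r$ elements has a $\PG(w-1,2)$-free corank-$(n-w)$ flat. This is false for $\epsilon=0$.
\end{corollary}

The {\em critical number} of a restriction of a binary projective geometry is the least corank of a flat of the geometry that misses it. Govaerts and Storme~\cite{gs} showed that $\PG(n-1,2)$-free matroids of density greater than $1-\frac{11/4}{2^n}$ have critical number at most $n-1$, and Tidor~\cite{tidor} obtained the bound $n$ above density $1-\frac{3}{2^n}$. Below the latter density the critical number is unbounded, by a construction of Geelen and Nelson~\cite{gn}. Theorem~\ref{main} shows that structure nevertheless persists there.

We prove Theorem~\ref{main} by studying the complement of $M$, which is a blocking set. Minimal binary blocking sets with respect to lines and planes are studied by Bono, Maruta, Shiromoto and Yamada~\cite{bmsy}. Our geometric result, Theorem~\ref{geo}, bounds the rank of every small minimal blocking set.

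\begin{corollary}\label{blocks}
For integers $k,w\geq2$, let $N$ be a simple rank-$(k+w)$ binary matroid with critical number $k$, all of whose proper flats have smaller critical number. Then $|N|\geq 2^{k+1}-2^{k+1-w}-1$. Furthermore, if $|N|\leq 2^{k+1}-2$, then $r(N)\leq 2k$.
\end{corollary}

The proof is by induction on the dimension, using both projections and hyperplane sections. Projecting from a point is the method of Beutelspacher~\cite{beut}, as used in~\cite{campbell,gs,tidor}. Here it only bounds the number of pairs with a given sum. We then use Fourier analysis to choose a sparse hyperplane, find a smaller critical set inside it, and collapse that set onto a subspace, after which Kneser's theorem applies.

The collapsing step is suggested by the work of Kostochka and Yancey~\cite{ky} on colour-critical graphs. Joins also have a graph analogue: they generalize the series connection of two projective geometries, which is the matroid form of Haj\'os' construction (see Oxley~\cite{ox80}). Finally, the numbers $(2-2^{1-w})2^k$ are familiar from Kasami and Tokura's~\cite{kt} description of low-weight Reed--Muller codewords. Supports of such codewords are special blocking sets, whereas we assume no algebraic structure.

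\section{Preliminaries}

\subsection{Geometry}

All vector spaces are finite and binary. Throughout, $B$ is a subset of a vector space $V$ with $0\in B$; the matroid we have in mind is represented by $V\del B$. A subspace $U$ {\em avoids} $B$ if $U\cap B=\{0\}$. We write $\chi(B)$ for the least codimension of such a subspace. This is monotone in $B$, and it is unchanged when $V$ is replaced by a subspace containing $B$. For a hyperplane $H$ we have $\chi(B\cap H)\geq\chi(B)-1$.

Let $A/U$ denote the image of a set $A$ in $V/U$, and let $A/e=A/\spn{e}$. If $U$ avoids $B$ and $U\subseteq U'$, then $U'$ avoids $B$ if and only if $U'/U$ avoids $B/U$. Hence $\chi(B/U)\geq\chi(B)$. If $U$ is a maximal avoiding subspace, then $B$ meets every coset of $U$.

We say that $(B,V)$ is {\em $(k,w)$-critical} if $\dim V=k+w$, $\chi(B)=k$, and $\chi(B\cap H)<k$ for every hyperplane $H$. The last condition says that every hyperplane contains a $w$-dimensional avoiding subspace. If $w=0$, then $B=V$. If $w\geq1$, then $B$ contains no $k$-dimensional subspace.

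Whenever $\chi(B)\geq k$, there is a minimal subspace $K$ with $\chi(B\cap K)\geq k$. Then $(B\cap K,K)$ is $(k,j)$-critical for some $j\geq0$, and we call $K$ a {\em $k$-core} of {\em excess} $j$.

We use two known results. The first is due to Bose and Burton~\cite{bb} and to Davydov and Tombak~\cite{dt}; see also~\cite{gs}, and~\cite{geelen} for a short proof.

\begin{theorem}\label{caps}
If $E\subseteq V\del\{0\}$ is triangle-free, then $|E|\leq\frac12|V|$. If also $|E|>\frac5{16}|V|$, then $E$ is disjoint from a hyperplane of $V$.
\end{theorem}

In particular, a $(k,1)$-critical pair has $|B|\geq\frac{11}{8}2^k$.

\begin{theorem}[Kneser~\cite{kneser}]
If $X_1,\dots,X_h$ are nonempty subsets of $V$, and $S$ is the stabilizer of $X_1+\dots+X_h$ under translation, then
$$|X_1+\dots+X_h|\geq\sum_{i=1}^h|X_i+S|-(h-1)|S|.$$
\end{theorem}

Here $|S|$ is a power of two that divides the size of the sum. So, for nonempty $X_1,X_2$ and any integer $i$,
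\begin{equation}\label{dyadic}
|X_1+X_2|<2^i\quad\text{implies}\quad |X_1|+|X_2|\leq 2^i.
\end{equation}

\subsection{Inductive lemmas}

The case $m=1$ of the first lemma is standard; compare~\cite{campbell,ox78}.

\begin{lemma}\label{outside}
If $(B,V)$ is $(k,w)$-critical and $L$ is a subspace of codimension $m\geq1$, then $|B\del L|\geq(1-2^{-m})2^k$. If equality holds, then every coset of $L$ other than $L$ contains exactly $2^{k-m}$ elements of $B$.
\end{lemma}
\begin{proof}
A hyperplane $H$ contains a $w$-dimensional avoiding subspace, and $B$ meets each of its $2^{k-1}$ cosets outside $H$. There are $2^m-1$ hyperplanes containing $L$, and each vector outside $L$ is missed by $2^{m-1}$ of them. This gives the bound. In the case of equality, each of these hyperplanes misses exactly $2^{k-1}$ elements of $B$, and Fourier inversion on $V/L$ gives the second statement.
\end{proof}

For $e\neq0$, let $d_B(e)=|B|-|B/e|$. This is the number of pairs $\{x,x+e\}$ contained in $B$.

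\begin{lemma}\label{pairs}
If $U$ has dimension $w\geq1$ and codimension $k$, then some nonzero $e\in U$ has $d_B(e)\geq(|B|-2^k)/(2^w-1)$.
\end{lemma}
\begin{proof}
Sum the inequality $\binom{|B\cap C|}{2}\geq|B\cap C|-1$ over the cosets $C$ of $U$.
\end{proof}

\begin{lemma}\label{extend}
Let $\dim V=k+w$ with $w\geq2$, and let $L$ be a $(k+1)$-dimensional subspace whose other cosets each contain at most $2^{k+1-w}$ elements of $B$. If $H\supseteq L$ is a hyperplane, then each $2$-dimensional avoiding subspace of $L$ extends to a $w$-dimensional avoiding subspace of $H$.
\end{lemma}
\begin{proof}
Take a chain of subspaces $L=L_0\subset\dots\subset L_{w-2}=H$. Suppose that $i\leq w-3$ and that $U$ is an avoiding subspace of codimension $k-1$ in $L_i$. Then $L_{i+1}\del L_i$ consists of $2^{k-1}$ cosets of $U$, and contains at most $2^{i+k+1-w}\leq2^{k-2}$ elements of $B$. So we can add one of these cosets to $U$.
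\end{proof}

\begin{lemma}\label{join}
A $(k,w)$-join $B$ is $(k,w)$-critical in $V=S\oplus X\oplus Y$. Furthermore, $e\notin B$ and $d_B(e)=\left(\frac12-2^{-w}\right)2^k$.
\end{lemma}
\begin{proof}
The second statement is immediate from the definition. Let $F=S\oplus X$ and $L=S\oplus\spn{e}\oplus Y$. An avoiding subspace of dimension $w+1$ would meet $F$ in some $e'\in S+e$, and would contain some $x\in L\del\spn{e'}$. But one of $x$ and $x+e'$ is in $B$. So $\chi(B)\geq k$.

It remains to find a $w$-dimensional avoiding subspace in a given hyperplane $H$. Choose $y_1,y_2$ with $g(y_1)+g(y_2)+g(y_1+y_2)=1$. The vectors $y_i+(g(y_i)+1)e$ span a $2$-dimensional avoiding subspace of $L$, so Lemma~\ref{extend} applies if $L\subseteq H$.

The choice of $y_1,y_2$ also shows that $B\del F$ spans $L$. So if $L\not\subseteq H$, there is some $x\in B\del(F\cup H)$. Let $Y'$ be a hyperplane of $Y$ missing the $Y$-component of $x$, and let $\phi$ be an isomorphism from $Y'$ to a hyperplane of $X$ missing $e$. The $(w+1)$-dimensional subspace $U=\spn{e,x}+\{y+\phi(y):y\in Y'\}$ meets $F$ in $\spn e$ and meets $L$ in $\spn{e,x}$. Thus $U\cap B=\{0,x\}$, and $U\cap H$ is as required.
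\end{proof}

\section{Fano-free binary representations}

The $(k,2)$-joins are exactly the sets $S+\{0,v_1,\dots,v_5\}$, where $\dim S=k-2$ and $v_1,\dots,v_5$ form a circuit modulo $S$. We begin with Campbell's bound for fano-free matroids, adding the case of equality.

\begin{theorem}\label{base}
If $(B,V)$ is $(k,2)$-critical and $|B|\leq\frac32 2^k$, then $B$ is a $(k,2)$-join.
\end{theorem}
\begin{proof}
Let $U$ be a $2$-dimensional avoiding subspace. By Lemma~\ref{pairs}, some nonzero $e\in U$ has $|B/e|\leq\frac43 2^k<\frac{11}8 2^k$. So $B/e$ has a $k$-core of excess $0$. Its preimage is a hyperplane $L$ in which $B$ meets every pair $\{x,x+e\}$. By Lemma~\ref{outside}, $|B|=\frac32 2^k$ and $B$ meets each such pair exactly once.

Repeat this with a $2$-dimensional avoiding subspace $U'\subseteq L$, obtaining $e'$ and $L'$. The pair $U'\del\spn{e'}$ misses $B$, so $L'\neq L$. Since $W=L\cap L'$ contains $e'$, exactly half of $W$ is in $B$. Counting now gives $B\subseteq L\cup L'$. Thus a coset of $W$ misses $B$, which forces $W\del B$ to be triangle-free. By Theorem~\ref{caps}, $G=B\cap W$ is a hyperplane of $W$.

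There are four cosets of $G$ in $(L\cup L')\del W$. Let $X_1,\dots,X_4$ be their parts outside $B$. These have total size $2|G|$, and they are nonempty because $B$ contains no $k$-dimensional subspace. Their sum is a subset of $G$. It does not contain $0$, as vectors $y_i\in X_i$ with sum zero would span a $3$-dimensional avoiding subspace. If $S$ is the stabilizer of the sum, then Kneser's theorem gives
$$2|G|\leq\sum_i|X_i+S|\leq|G|+2|S|.$$
Hence $S$ is a hyperplane of $G$, each $X_i$ is a coset of $S$, and their sum is $G\del S$. So $B$ consists of $S$ and five further cosets of $S$, which span $V/S$ and sum to zero.
\end{proof}

When $B$ contains a subspace of codimension three, we will need a similar conclusion for slightly larger sets.

\begin{lemma}\label{gap}
Let $V\del B$ be fano-free, let $G\subseteq B$ be a subspace of codimension $3$, and let $H\supseteq G$ be a hyperplane. Suppose that no other coset of $G$ is contained in $B$, and that
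$$|B\del G|<\tfrac94|G|,\qquad |(B\cap H)\del G|<\tfrac38|G|,\qquad |(B\cap H')\del G|<\tfrac54|G|$$
for every hyperplane $H'\supseteq G$. Then there are a hyperplane $S$ of $G$ and cosets $Y_1,\dots,Y_4\subseteq B$ of $S$, one in each coset of $G$ outside $H$, whose sum is $G\del S$.
\end{lemma}
\begin{proof}
In this proof let $\|X\|=|X|/|G|$. Let $G_1,\dots,G_4$ be the cosets of $G$ outside $H$, let $X_i=G_i\del B$, and let $a_i=\|B\cap G_i\|$. For $v\in\{2,3,4\}$, let $D_v=B\cap(G_1+G_v)$ and $\delta_v=\|D_v\|$. Thus $\delta_2+\delta_3+\delta_4<\frac38$. Since $V\del B$ is fano-free,
\begin{equation}\label{fano}
\text{if $y_i\in X_i$ and $\textstyle\sum_i y_i=0$, then $y_1+y_v\in D_v$ for some $v$.}
\end{equation}

\begin{claim}
Some $a_i$ is at least $\frac12$.
\end{claim}
\begin{proof}
Suppose not, and label the cosets so that $\delta_2\geq\delta_3,\delta_4$. For $z\in(G_1+G_2)\del B$, the sets $P=X_1\cap(X_2+z)$ and $Q=X_3\cap(X_4+z)$ are nonempty. By~(\ref{fano}), $P+Q\subseteq D_3\cup(D_4+z)$. The average of $\|P\|$ over these $z$ is at least
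$$\frac{\|X_1\|\|X_2\|-\delta_2\min(\|X_1\|,\|X_2\|)}{1-\delta_2}>\frac12\cdot\frac{1/2-\delta_2}{1-\delta_2},$$
and the last bound holds for $Q$ as well. So $\|P\|+\|Q\|>\frac{1/2-\delta_2}{1-\delta_2}$ for some $z$. If $\delta_2\leq\frac14$, then $\|P\|+\|Q\|>\frac13$, while $\|P+Q\|\leq\delta_3+\delta_4<\frac14$. If $\delta_2>\frac14$, then $\|P\|+\|Q\|>\frac15$, while $\|P+Q\|<\frac18$. Both contradict~(\ref{dyadic}).
\end{proof}

Relabel so that $a_1\geq\frac12$. Then $a_v+\delta_v<\frac34$ for each $v$, and $\sum_v(a_v+\delta_v)<\frac74$. For $e\in X_1$, the three sets $N_v=X_v\del(D_v+e)$ are therefore nonempty, with $\sum_v\|N_v\|>\frac54$. By~(\ref{fano}), their sum lies in $G_1\del\{e\}$. By Kneser's theorem, its stabilizer $S(e)$ satisfies $1-\|S(e)\|>\frac54-2\|S(e)\|$, so $S(e)$ is a hyperplane of $G$. It follows that each $N_v$ lies in one coset of $S(e)$. Let $Y_v(e)$ be the other coset in $G_v$. Then
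\begin{equation}\label{halves}
Y_v(e)\subseteq B\cup(D_v+e)\quad\text{and}\quad Y_2(e)+Y_3(e)+Y_4(e)=e+S(e).
\end{equation}

For $e,e'\in X_1$ we have $\|Y_v(e)\cup Y_v(e')\|\leq a_v+2\delta_v$. If $S(e)\neq S(e')$, then summing over $v$ gives $\frac94<\frac74+\frac38$, which is false. So $S=S(e)$ does not depend on $e$. If $Y_v(e)\neq Y_v(e')$, then $a_v+2\delta_v\geq1$, and so $\delta_v>\frac14$. This can happen for at most one $v$.

\begin{claim}
$X_1$ lies in a single coset of $S$.
\end{claim}
\begin{proof}
First consider any cosets $Z_i\subseteq G_i$ of $S$ with $Z_1+\dots+Z_4=S$. They span a hyperplane $H^*$ with $H^*\cap G=S$. A uniformly random complement of $S$ in $H^*\cap H$ contains on average less than $\frac34$ nonzero elements of $B$, so some complement $U$ avoids $B$. As $\dim U=2$, the set $B$ meets each coset of $U$. Hence
\begin{equation}\label{Z}
\|B\cap(Z_1\cup\dots\cup Z_4)\|\geq\tfrac12.
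\end{equation}

Suppose that $e,e'\in X_1$ lie in different cosets of $S$. By~(\ref{halves}), $Y_v(e)\neq Y_v(e')$ for some $v$, say $v=2$. Thus $a_2+2\delta_2\geq1$. For $v=3,4$ let $Z_v=G_v\del Y_v(e)$, and let $y=\|B\cap(Z_3\cup Z_4)\|$. By~(\ref{halves}), $a_3+\delta_3+a_4+\delta_4\geq1+y$. Adding~(\ref{Z}) for the two possible choices of $(Z_1,Z_2)$ gives $a_1+a_2+2y\geq1$. Therefore
$$\|B\del G\|\geq1+\tfrac12(a_1+a_2+2y)+\tfrac12(a_2+2\delta_2)+\tfrac12a_1\geq\tfrac94,$$
a contradiction.
\end{proof}

Let $Y_1\subseteq B$ be the other coset of $S$ in $G_1$. For $e,e'\in X_1$, the number of $v$ with $Y_v(e)\neq Y_v(e')$ is now even by~(\ref{halves}), and hence zero. So $Y_v=Y_v(e)$ does not depend on $e$, and $Y_1+\dots+Y_4=G\del S$.

Suppose that some $Y_v\del B$ is nonempty. By~(\ref{halves}), $X_1+(Y_v\del B)\subseteq D_v$. As $\delta_v<\frac12$, the stabilizer of this sum has at most $\frac14|G|$ elements. Kneser's theorem gives $\delta_v\geq(1-a_1)+(\frac12-a_v)-\frac14$. Thus $a_1+a_v+\delta_v\geq\frac54$, contrary to hypothesis.
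\end{proof}

\section{Main Proof}

Theorem~\ref{main} will follow from this geometric statement.

\begin{theorem}\label{geo}
For each integer $w\geq2$, if $(B,V)$ is $(k,w)$-critical, then $|B|\geq(2-2^{1-w})2^k$. Furthermore, equality holds only when $B$ is a $(k,w)$-join.
\end{theorem}
\begin{proof}
Take a counterexample with $\dim V$ as small as possible. By Theorem~\ref{base}, $w\geq3$. Write
$$p=2^{-w},\qquad\|X\|=|X|/2^k,\qquad\mu(X)=\|B\cap X\|,\qquad c=\|B\|,$$
and $d(e)=d_B(e)/2^k$. Thus $p\leq\frac18$, $c\leq2-2p$, and $B$ is not a $(k,w)$-join. The theorem holds for all cores in spaces of smaller dimension. Call a $(k+1)$-dimensional subspace $L$ {\em heavy} if $\mu(L)\geq1$.

\begin{claim}\label{heavy}
There is no heavy subspace.
\end{claim}
\begin{proof}
Let $L$ be heavy, and let $R=B\del L$. By Lemma~\ref{outside}, $\mu(L)=1$, $\|R\|=1-2p$, and every other coset $C$ of $L$ has $\mu(C)=2p$. In this claim, a {\em line} is a $2$-dimensional subspace of $L$ that avoids $B$. Lines exist, since $\chi(B\cap L)<k$.

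Let $U$ be a line. As $\|B/U\|\leq\frac12+\|R\|<\frac32$, the set $B/U$ has a $k$-core $T/U$ of excess $j\leq1$. By Lemma~\ref{extend}, $\chi((B\cap H)/U)<k$ for each hyperplane $H\supseteq L$. Hence $T+L=V$, and so $\|(T\cap L)/U\|=2^{j+1}p$. If $j=1$, then $1-2p=\|R\|\geq\frac{11}8-4p$, which is false. So $j=0$. Comparing sizes, we find that
\begin{equation}\label{transversal}
\text{$R$ consists of one element from each coset of $U$ in $T\del L$.}
\end{equation}
Let $P$ be the span of $R$, and let $W=P\cap L$. Since $T\del L$ spans $T$, we have $P+U=T$. Therefore $P+L=V$ and $\dim P=k+i$, where $i=\dim(W\cap U)$. In particular, $i$ is the same for all lines, and $\|W\|=2^{i+1}p$.

Suppose that $i=0$. Then $R=P\del L$ by counting. As $P\not\subseteq B$, the set $W\del B$ is nonempty. Each $e\in W\del B$ lies in no line, so $B$ meets every pair $\{x,x+e\}$ in $L$. Since $\mu(L)=1$, translation by $e$ exchanges $B\cap L$ and $L\del B$. The elements of $S=W\cap B=(W\del B)+e$ therefore preserve $B\cap L$. So $S$ is a hyperplane of $W$, and $B\cap L$ consists of one coset of $S$ from each coset of $W$ in $L$. Let $X$ be a complement of $S$ in $P$ containing $e$, and let $Y$ be a complement of $W$ in $L$. These exhibit $B$ as a $(k,w)$-join; the function $g$ is nonlinear because $B$ contains no $k$-dimensional subspace. This is a contradiction.

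Suppose that $i=1$. Then $W\del B$ is triangle-free, so $\mu(W)\geq2p$, and $P$ is also heavy. Every other coset $C$ of $P$ thus has $\mu(C)=2p$. As $B\subseteq P\cup L$, exactly half of each coset of $W$ in $L\del W$ is in $B$. The set $L\del(B\cup W)$ is triangle-free, and $\|L\del(B\cup W)\|=1-2p>\frac5{16}\|L\|$. By Theorem~\ref{caps}, there is a hyperplane $F$ of $L$ with $F\del W\subseteq B$. We have $W\not\subseteq F$, as otherwise $F\del W$ would contain a whole coset of $W$. So $\|F\del W\|=1-2p$, and $B\del P=F\del W$. The heavy subspace $P$ therefore falls under the case $i=0$, which we have excluded.

Suppose that $i=2$, so that every line lies in $W$. Then each coset of a line in $L\del W$ has at least three elements in $B$. Each coset of a line in $W$ meets $B$. Indeed, otherwise $W$ contains a $3$-dimensional avoiding subspace; its cosets in $P\del L$ contain two elements of $R$, whose difference lies in a line, contrary to~(\ref{transversal}). Hence
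$$1=\mu(L)\geq2p+\tfrac34(2-8p).$$
So $p=\frac18$, and these bounds are attained for every coset of every line.

Let $S=B\cap W$. As $\|S\|=\frac14$ and $\|W\|=1$, each element of $W\del S$ lies in a line. No such element is a difference of two elements of $S$, of $R$, or of $L\del(B\cup W)$. It follows that $S$ is a subspace and that $B$ is a union of seven cosets of $S$: the subspace $S$ itself, three cosets $x_1,x_2,x_3$ in $L\del W$, and cosets $y_1,y_2,y_3$, one in each coset of $W$ in $P\del W$. Now $y_1+y_2+y_3\in W/S$ is either zero or a sum of two of $x_1,x_2,x_3$. Since $\dim V/S=5$, five of these six cosets lie in a hyperplane $H$. Then $\mu(V\del H)\leq\frac14$, contrary to Lemma~\ref{outside}.
\end{proof}

\begin{claim}\label{few}
If $e\in V\del B$, then $d(e)\leq2p$. If equality holds, then $w=3$ and $B/e$ is a $(k,2)$-join.
\end{claim}
\begin{proof}
Let $L/e$ be a $k$-core of $B/e$, of excess $j$. By Claim~\ref{heavy}, $j\geq1$. Suppose that $L\neq V$. By Lemma~\ref{outside}, $c\geq\frac{11}8+1-4p$ if $j=1$, and $c\geq\frac32+\frac12$ if $j\geq2$. Both bounds exceed $2-2p$. So $B/e$ is $(k,w-1)$-critical, and $c-d(e)=\|B/e\|\geq2-4p$. Thus $d(e)\leq2p$, and in the case of equality $B/e$ is a $(k,w-1)$-join.

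In that case, Lemma~\ref{join} gives $f\notin B/e$ with $d_{B/e}(f)=(\frac12-2p)2^k$. Both preimages of $f$ lie outside $B$, and one of them, $f'$, has $d(f')\geq\frac14-p$. Hence $\frac14-p\leq2p$, and so $w=3$.
\end{proof}

Let $J_1,\dots,J_l$ be all the $(k-1)$-dimensional subspaces contained in $B$.

\begin{claim}\label{five}
We have $\|J_i\cap J_{i'}\|\leq p$ for $i\neq i'$, and $l\leq5$.
\end{claim}
\begin{proof}
The subspace $F=J_i+J_{i'}$ has dimension at least $k$, so it contains some $e\notin B$. Then $d(e)\geq\|J_i\cap J_{i'}\|$. Suppose that the latter, a power of two, exceeds $p$. By Claim~\ref{few}, $w=3$, $\|J_i\cap J_{i'}\|=\frac14$, and $B/e=S+\{0,v_1,\dots,v_5\}$ is a $(k,2)$-join. Now $\dim F=k$, $\mu(F)\geq\frac34$, and $F/e\subseteq B/e$. A five-element circuit has no triangle, so $S\subseteq F/e$. Hence some other coset $C$ of $F$ has $\mu(C)\geq\frac14$, and $F\cup C$ is heavy. This proves the first statement.

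Suppose that $l\geq6$. If all pairs had $\|J_i\cap J_{i'}\|\leq\frac1{16}$, then $c\geq3-\frac{15}{16}>2$. So $w=3$, and we may assume that $\|J_1\cap J_2\|=\frac18$. Then $L=J_1+J_2$ has codimension two and $\mu(L)\geq\frac78$, whence $\mu(V\del L)\leq\frac78$. No further $J_i$ lies in $L$, since $L$ is not heavy. So each of $J_3,\dots,J_6$ is of one of two kinds. It is {\em thin} if it meets just one other coset of $L$, and then $\|J_i\del L\|=\frac14$. Otherwise it meets all three, and $\|J_i\del L\|=\frac38$. We have $\|(J_i\cap J_{i'})\del L\|\leq\frac3{32}$, and this improves to $\frac1{16}$ if either subspace is thin.

If two thin subspaces meet the same coset $C\neq L$, then $\mu(C)\geq\frac7{16}$. Lemma~\ref{outside}, applied to $L\cup C$, then gives $\mu(V\del L)\geq\frac{15}{16}$, which is too large. So the thin subspaces are disjoint outside $L$, and there are $a\leq3$ of them. By inclusion-exclusion,
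$$32\,\mu(V\del L)\geq8a+12(4-a)-2a(4-a)-3\tbinom{4-a}2\geq29,$$
a contradiction.
\end{proof}

\begin{claim}\label{sparse}
There is a hyperplane $H$ with $\mu(H)<c/2$ that contains none of $J_1,\dots,J_l$.
\end{claim}
\begin{proof}
For $\gamma\in V^*$, let $\widehat B(\gamma)=2^{-k}\sum_{x\in B}(-1)^{\gamma(x)}$. For $\gamma\neq0$, Lemma~\ref{outside} gives $\widehat B(\gamma)=2\mu(\ker\gamma)-c\leq c-1$. Let $h(\gamma)$ be the number of $i$ with $J_i\subseteq\ker\gamma$. Suppose, for a contradiction, that $\widehat B(\gamma)\geq0$ whenever $h(\gamma)=0$.

For every subspace $J\subseteq B$, including $\{0\}$, we have $\sum_{\gamma\in J^\perp}\widehat B(\gamma)=1/p$. By Parseval's identity, $\sum_\gamma\widehat B(\gamma)^2=c/p$. So $\sum_\gamma\widehat B(\gamma)(c-\widehat B(\gamma))=0$. If $l=0$, this forces $\widehat B(\gamma)=0$ for all $\gamma\neq0$, and so $B=V$, which is false.

Now let $l\geq1$. We have $\sum_{\gamma\neq0}(1-h(\gamma))\widehat B(\gamma)=(1-l)(1/p-c)$. By Claim~\ref{five}, the sum of any two of the $J_i$ has codimension at most two, so $\sum_{\gamma\neq0}\binom{h(\gamma)}2\leq3\binom l2$. Using $h-1\leq\binom h2$, we get
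\begin{align*}
0\leq\sum_{h(\gamma)=0}\widehat B(\gamma)&\leq(1-l)\left(\tfrac1p-c\right)+3\tbinom l2(c-1)\\
&\leq(l-1)\left(\tfrac{19}2-17p-\tfrac1p\right).
\end{align*}
The last factor is negative. So $l=1$, and $\widehat B$ vanishes outside $J_1^\perp$. Then $B$ is a union of at least two cosets of $J_1$, and so contains a $k$-dimensional subspace, a contradiction.
\end{proof}

Fix such a hyperplane $H$. Let $K\subseteq H$ be a $(k-1)$-core of $B\cap H$, of excess $j$. By the choice of $H$ we have $j\geq1$. Since $\mu(H)<1-p$, minimality gives $K\neq H$. So $K$ has codimension $m=w+1-j\geq2$ in $V$. We now rescale to suit $K$, writing
$$q=2^{-j},\qquad\nu(X)=|B\cap X|/2^{k-1},\qquad\kappa=\nu(K),\qquad\rho=\nu(V\del K).$$
Then
\begin{equation}\label{budget}
\kappa+\rho\leq4-4p\quad\text{and}\quad\kappa+\nu(H\del K)<2-2p.
\end{equation}
Also $\kappa\geq\frac{11}8$ if $j=1$, and $\kappa\geq2-2q$ if $j\geq2$.

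Let $\mathcal U$ be the set of $j$-dimensional subspaces of $K$ that avoid $B$. Every hyperplane of $K$ contains a member of $\mathcal U$. Every element of $K\del B$ lies in a member of $\mathcal U$, because a maximal avoiding subspace of $K$ has at most $|B\cap K|<2^k$ cosets in $K$.

Apply Lemma~\ref{pairs} in $K$ to a member of $\mathcal U$. With Claim~\ref{few}, it gives
\begin{equation}\label{kappa}
\kappa-1\leq4p(2^j-1)=2^{3-m}(1-q).
\end{equation}
For $m\geq4$ this contradicts the lower bounds on $\kappa$. So $m\in\{2,3\}$. Moreover,
\begin{equation}\label{strict}
\text{if $w\geq4$, then $\kappa>2-2q$.}
\end{equation}
Indeed, here $j\geq2$, so otherwise $B\cap K$ is a $(k-1,j)$-join. Lemma~\ref{join} then gives $e\notin B$ with $d(e)\geq\frac12(\frac12-q)\geq\frac18\geq2p$, contrary to Claim~\ref{few}.

\begin{claim}
$m=2$.
\end{claim}
\begin{proof}
Suppose that $m=3$, so that $q=4p$. We have $\kappa\geq\frac{11}8$ if $w=3$, and $\kappa>2-8p$ if $w\geq4$. In both cases~(\ref{budget}) gives $\rho<\frac94$ and $\nu(H\del K)<\frac38$. By Lemma~\ref{outside}, $\nu(H'\del K)\leq\rho-1<\frac54$ for each hyperplane $H'\supseteq K$, and $\nu(C)\leq\rho-\frac32<1$ for each coset $C\neq K$ of $K$.

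So for each $U\in\mathcal U$, Lemma~\ref{gap} applies to $B/U$ with $G=K/U$. Taking preimages, we get a hyperplane $S_U\supseteq U$ of $K$ and four cosets of $S_U$, one in each coset of $K$ outside $H$, with sum $K\del S_U$. Let $Y_U$ be their union. Then $B$ meets every coset of $U$ in $Y_U$, so $\nu(Y_U)\geq2$.

Suppose that $S_U\neq S_{U'}$, and let $S^*$ be the third hyperplane of $K$ containing $S_U\cap S_{U'}$. The set $Y_U\cap Y_{U'}$ consists of four cosets of $S_U\cap S_{U'}$, whose sum is $K\del(S_U\cup S_{U'})\subseteq S^*$. So it lies in a hyperplane $H^*$ of $V$ with $H^*\cap K=S^*$. As $\nu(Y_U\cap Y_{U'})\geq4-\rho$, we get
$$\nu(V\del(K\cup H^*))\leq2\rho-4<\tfrac12.$$
Choose $U^*\in\mathcal U$ inside $S^*$. If $S_{U^*}=S^*$, then one of the four cosets in $Y_{U^*}$ is disjoint from $H^*$, since their sum is. Otherwise, half of each of them is outside $H^*$. Either way $Y_{U^*}\del H^*$ contains at least $2^{k-2}$ cosets of $U^*$. Hence $\nu(Y_{U^*}\del H^*)\geq\frac12$, a contradiction.

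Thus $S=S_U$ does not depend on $U$, and so $K\del B\subseteq S$. It follows that $2>\kappa=2^{j-1}+\nu(S)$, whence $j=1$. Now $S\del B=K\del B$ is triangle-free and meets every hyperplane of $K$, and hence every hyperplane of $S$. By Theorem~\ref{caps}, $\nu(S)\geq\frac{11}{16}$. So $\kappa\geq\frac{27}{16}$, whereas~(\ref{kappa}) gives $\kappa\leq\frac32$.
\end{proof}

We now have $j=w-1\geq2$ and $q=2p\leq\frac14$. Let $A_1,A_2,A_3$ be the parts of $B$ in the three other cosets of $K$, with $A_1\subseteq H$, and let $a_i=\nu(A_i)$. By~(\ref{budget}),
$$a_1<q\quad\text{and}\quad a_1+a_2+a_3=\rho\leq4-2q-\kappa\leq2.$$
By Lemma~\ref{outside}, $a_1+a_2\geq1$ and $a_1+a_3\geq1$. So $a_2,a_3\leq1$.

For $U\in\mathcal U$ and $i\in\{2,3\}$, let $X_i$ be the complement of $A_i/U$ in its coset of $K/U$. Let
$$x_i=|X_i|/2^{k-1}\quad\text{and}\quad t_i=(|A_i|-|A_i/U|)/2^{k-1}=a_i-1+x_i.$$
No $2$-dimensional subspace avoids $B/U$, so
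\begin{equation}\label{sum}
X_2+X_3\subseteq A_1/U.
\end{equation}

\begin{claim}
$a_2<1$ and $a_3<1$.
\end{claim}
\begin{proof}
Suppose that $a_2=1$. Then $a_1+a_3=1$ and $\kappa=2-2q$. By~(\ref{strict}), $w=3$, and $B\cap K=S+\{0,v_1,\dots,v_5\}$ is a $(k-1,2)$-join. Note that $\nu(S)=\frac14$, and that $K\del B$ is the union of the ten cosets $S+v_i+v_{i'}$ with $i\neq i'$. As $a_3>\frac34$, the set $A_3$ meets at least three cosets of $S$. So two of its elements differ by some $f\notin B$, say $f\in S+v_1+v_2$.

Suppose that two elements of $A_2$ differ by $e\in S+v_i+v_{i'}$, where $i\leq2<i'$. Then $U=\spn{e,f}$ is in $\mathcal U$ and has $t_2,t_3>0$. Hence $x_2>0$ and $x_3>a_1$, contrary to~(\ref{sum}).

So two elements of $A_2$ in different cosets of $S+\spn{v_3,v_4,v_5}$ must differ by an element of $S+\{v_1,v_2\}$. Therefore $A_2$ lies in one coset of $T$, where $T$ is either $S+\spn{v_3,v_4,v_5}$ or $S+\spn{v_1,v_2,v_3}$. As $\dim T=k$ and $\nu(T)=1$, the union of $T$ and this coset is heavy, contrary to Claim~\ref{heavy}.
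\end{proof}

Thus $X_2$ and $X_3$ are nonempty for every $U\in\mathcal U$. By~(\ref{sum}), $|X_2+X_3|\leq a_12^{k-1}<q2^{k-1}$, so the stabilizer of $X_2+X_3$ has at most $\frac q2 2^{k-1}$ elements. By~(\ref{dyadic}) and Kneser's theorem,
$$x_2+x_3\leq\min\left(q,\ a_1+\tfrac q2\right).$$
Let $a=a_2+a_3$, and let $\tau$ be the maximum over $\mathcal U$ of $t_2+t_3=a-2+x_2+x_3$. We obtain
\begin{equation}\label{tau}
a\geq2-q+\tau\quad\text{and}\quad\tau\leq\rho-2+\tfrac q2\leq2-\tfrac{3q}2-\kappa\leq\tfrac q2.
\end{equation}

We finish by showing that $A_2$ and $A_3$ are too uniform for $\tau$ to be this small. Translate both sets into $K$, and for $\gamma\in K^*$ let $\widehat A_i(\gamma)=2^{1-k}\sum_{y\in A_i}(-1)^{\gamma(y)}$. Given $\gamma\neq0$, choose $U\in\mathcal U$ inside $\ker\gamma$. Summing over the cosets $C$ of $U$ in $K$, we have
$$|\widehat A_i(\gamma)|\leq2^{1-k}\sum_C\bigl||A_i\cap C|-1\bigr|=x_i+t_i.$$
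So $\Phi(\gamma)=\widehat A_2(\gamma)^2+\widehat A_3(\gamma)^2$ is at most $(q+\tau)^2$ for all $\gamma\neq0$. For $e\in K$, let
$$Z(e)=\sum_{\gamma\in K^*}\Phi(\gamma)(-1)^{\gamma(e)}=\frac{|A_2\cap(A_2+e)|+|A_3\cap(A_3+e)|}{q\,2^{k-1}}.$$
The mean of $Z$ on $K$ is $\sigma=a_2^2+a_3^2\geq a^2/2$. Since $\sum_\gamma\Phi(\gamma)=Z(0)=a/q$, its variance is
$$\sum_{\gamma\neq0}\Phi(\gamma)^2\leq(q+\tau)^2\left(\tfrac aq-\sigma\right).$$
Each $e\in K\del B$ lies in a member of $\mathcal U$, so $Z(e)\leq\theta$, where $\theta=2\tau/q\in[0,1]$. By~(\ref{tau}), $a\geq\frac74+\frac\theta8$, and so
$$\sigma-\theta\geq\tfrac12\left(\tfrac74+\tfrac\theta8\right)^2-\theta\geq\tfrac{97}{128}>\tfrac34.$$
The set $K\del B$ has density $1-q\kappa$ in $K$. Applying the Cauchy--Schwarz inequality to the covariance of its indicator function with $Z$, we get
$$\frac9{16}<(\sigma-\theta)^2\leq(q+\tau)^2(a-q\sigma)\frac{\kappa}{1-q\kappa}.$$
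Here $a-q\sigma\leq a-qa^2/2\leq2-2q$. If $q\leq\frac18$, the right side is at most $(\frac3{16})^2\cdot2\cdot\frac83=\frac3{16}$. If $q=\frac14$, then $\tau\leq\frac18$ and $\kappa\leq\frac{13}8-\tau$ by~(\ref{tau}), so the right side is at most
$$6\left(\tfrac14+\tau\right)^2\frac{13-8\tau}{19+8\tau}.$$
This increases on $[0,\frac18]$ to the value $\frac{81}{160}<\frac9{16}$. In both cases we have a contradiction.
\end{proof}

\subsection{Back to Matroids}

It remains to translate Theorem~\ref{geo}, and to check that the subspace it provides is spanned by elements of the matroid.

\begin{proof}[Proof of Theorem~\ref{main}]
Represent $M$ by a set $E$ of nonzero vectors in $V=\GF(2)^r$. Let $B=V\del E$ and $k=r-n+1$. The hypotheses say that $\chi(B)\geq k$ and $|B|\leq(2-2^{1-w})2^k$. Take a $k$-core of $B$. If its excess is at least $w$, then Theorem~\ref{geo} shows that $B$ lies in the core and is a $(k,w)$-join. This is outcome (ii).

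Otherwise, extend the core to a subspace $L$ of dimension $k+w-1=r-n+w$. As $\chi(B\cap L)\geq k$, the flat $E\cap L$ of $M$ is $\PG(w-1,2)$-free. Also
$$|E\cap L|\geq|L|-|B|\geq(1-2^{1-w})^2|L|.$$
If $E\cap L$ spans $L$, then (i) holds. If not, then $|E\cap L|<\frac12|L|$, so $w=2$. Applying Theorem~\ref{caps} in a hyperplane of $L$ containing $E\cap L$, we see that $|E\cap L|=\frac14|L|$ and that $E\cap L$ misses a hyperplane $F$ of $L$. In particular $B\subseteq L$. As $n>2$, there is some $x\in V\del L$. Then $F+x$ is a triangle-free flat of $M$ with rank $k+1$ and with $2^k$ elements, so again (i) holds.

Finally, if $r\geq n+w-1$, then $k\geq w$ and $k+w\leq r$, so $V$ contains a $(k,w)$-join. Let $B$ be any such join. Its complement has more than $2^{r-1}$ elements, and so has rank $r$. By Lemma~\ref{join}, $\chi(B)=k$, while $\chi(B\cap L)<k$ for each subspace $L$ of dimension $k+w-1$. So the complement is $\PG(n-1,2)$-free, and each of its corank-$(n-w)$ flats contains a copy of $\PG(w-1,2)$.
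\end{proof}

\begin{proof}[Proof of Corollary~\ref{blocks}]
Adding the zero vector to a representation of $N$ gives a $(k,w)$-critical pair, so the first statement follows from Theorem~\ref{geo}. If $w>k$, there is no $(k,w)$-join. The inequality is then strict, which gives $|N|\geq2^{k+1}-1$.
\end{proof}

\end{document}
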